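# Path Cover below the Gallai–Milgram Bound in Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

By the Gallai–Milgram theorem, every digraph $D$ can be partitioned into at most $\alpha(D)$ paths. For undirected graphs, Fomin, Golovach, Jedličková, Kratochvíl, Sagunov and Simonov gave an algorithm, fixed-parameter tractable in $k$, that returns either a minimum path cover, or a path cover $\mathcal P$ with an independent set of size $|\mathcal P|+k$. They asked whether this extends to digraphs, and in particular whether one can decide in polynomial time if $\alpha(D)-1$ paths suffice.

We show that this decision problem is NP-complete, even if $\alpha(D)$ is certified in the input and every strong component is a single vertex or a directed triangle. We then show that the algorithmic theorem does extend to all digraphs when independent sets are replaced by acyclic sets. In time $f(k)\cdot n^{O(1)}$ one can find either a minimum path cover, or a path cover $\mathcal P$ with an acyclic set of size $|\mathcal P|+k$. This contains the undirected theorem as the case of symmetric digraphs. Together, the two results decide the question for all three standard directed versions of the independence number.

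## 1 Introduction

A *path cover* of a digraph $D$ is a partition of its vertex set into directed paths. We write $\operatorname{pc}(D)$ for the minimum size of a path cover. Gallai and Milgram [7] proved that $\operatorname{pc}(D)\le\alpha(D)$, where $\alpha(D)$ is the independence number of the underlying graph. The theorem has its full strength in digraphs, where it contains the theorems of Dilworth, Kőnig and Rédei.

Fomin et al. [6] showed that in *undirected* graphs the bound can be improved algorithmically. In time $2^{2^{O(k^4\log k)}}n^{O(1)}$ they find a path cover $\mathcal P$ that is either minimum or comes with an independent set of size $|\mathcal P|+k$. They left the directed case open, even for $k=1$.

There are three standard ways to extend the independence number to digraphs [9]:

- $\alpha(D)$ is the largest size of a set spanning no arc;
- $\vec\alpha(D)$, the *acyclic number*, is the largest size of an *acyclic set*, that is, a set spanning no directed cycle;
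- $\alpha_2(D)$ is the largest size of a set spanning no 2-cycle.

They satisfy $\operatorname{pc}(D)\le\alpha(D)\le\vec\alpha(D)\le\alpha_2(D)$. If $D$ arises from a graph by replacing each edge with a 2-cycle, all three equal the independence number of that graph. We determine for which of them the theorem of [6] holds.

### 1.1 Our contribution

The first theorem answers the question of [6] in the negative, unless P = NP.

**Theorem 1.** *Deciding whether $\operatorname{pc}(D)\le\alpha(D)-1$ is NP-complete for digraphs $D$ such that*

- *every strong component is a single vertex or a directed triangle, and*
- *an independent set of size $\alpha(D)$ and a partition of $V(D)$ into $\alpha(D)$ tournaments are given.*

Thus the hardness does not come from computing $\alpha(D)$. Some cycles are necessary, since minimum path covers of acyclic digraphs can be found by bipartite matching. Corollary 4 strengthens the theorem: it is NP-hard even to distinguish $\operatorname{pc}=\alpha$ from $\operatorname{pc}\le\alpha-\alpha^{1-\varepsilon}$.

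The second theorem shows that the next parameter in the chain is tractable.

**Theorem 2.** *There is an algorithm that, given an $n$-vertex digraph $D$ and an integer $k\ge1$, runs in time $2^{2^{2^{O(k)}}}\cdot n^{O(1)}$, outputs a path cover $\mathcal P$ of $D$, and*

- *either correctly reports that $\mathcal P$ is minimum,*
- *or also outputs an acyclic set of size at least $|\mathcal P|+k$.*

An acyclic set spans no 2-cycle, so Theorem 2 also covers $\alpha_2$. On symmetric digraphs it gives the theorem of [6], and there the running time drops to $2^{2^{O(k^3\log k)}}n^{O(1)}$.

**Corollary 3.** *In digraphs, Path Cover is FPT parameterized by $\vec\alpha(D)-\operatorname{pc}(D)$. Hamiltonian Path and Hamiltonian Cycle are FPT parameterized by $\vec\alpha(D)$, and hence by $\alpha_2(D)$.*

Indeed, run the algorithm for $k=1,2,\dots$ until it reports a minimum cover. This happens at the latest for $k=\vec\alpha(D)-\operatorname{pc}(D)+1$. For Hamiltonian Cycle, first split one vertex into a source and a sink, which raises $\vec\alpha$ by at most two.

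### 1.2 Overview of Theorems 1 and 2

*Overview of the proof of Theorem 1.* We simulate a circuit with $w$ wires by $w$ paths. A directed triangle stores a value, because the vertex where a spanning path enters it determines the vertex where the path leaves. The gates are executed one at a time, and we add all forward arcs between triangles whose lifetimes are disjoint. A cover by $w$ paths cannot use these arcs. They do, however, confine every independent set to a single moment, and this brings the independence number down to $w+1$.

*Overview of the proof of Theorem 2.* The reduction rules of [6] reverse paths, which is impossible in a digraph. We start instead from a path cover and an independent set $I$ of equal size, and grow a maximal bidirected clique, called a *bag*, around each vertex of $I$. The main step shows that any acyclic set of $9000k$ vertices outside the bags yields the second outcome.

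To prove this, we cover the vertices outside the bags by many paths whose last vertices form an acyclic set, and whose first vertices form two acyclic sets. Two acyclic sets have an acyclic union if the arcs between them go in only one direction. By Kőnig's theorem, we therefore either find a large acyclic set or attach almost all of the paths to bags at both ends. A path joining two different bags helps to shrink the cover. A path returning to its own bag creates a Hamiltonian set that is not a clique, which helps to enlarge the acyclic set.

After this step, the digraph consists of a core with bounded $\alpha_2$ and many bags, which a small set separates from one another. There we compute a minimum cover exactly, by colour coding.

### 1.3 Related work

The closest work is [6]. We adopt its two-outcome formulation. In the final stage of our algorithm we also use its method of removing small separators and its Spanning Lemma.

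Jackson [8] proved a Chvátal–Erdős theorem for digraphs in terms of $\alpha_2$. His bound was recently improved in [1, 10, 11], and Ai and Shi [1] likewise decompose the graph of 2-cycles. Acyclic sets were used in place of independent sets in Gallai–Milgram-type statements by de Paula Silva, Nunes da Silva and Lee [5]. Thomassé [12] proved that $\operatorname{pc}(D)\le\alpha(D)-1$ for every strong digraph with $\alpha(D)\ge2$. These results are structural. Hardness results for path covers with the Dilworth property in temporal graphs appear in [4].

## 2 Preliminaries

Digraphs have no loops or parallel arcs, but may have 2-cycles. Paths and cycles in digraphs are directed. A *clique* of a digraph is a set in which every two vertices form a 2-cycle. We use Kőnig's matching theorem and the following three results.

**Proposition A** (Gallai and Milgram [7]; see also [3]). *Given a digraph, one can find in polynomial time a path cover $\mathcal P$ and an independent set of size $|\mathcal P|$.*

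**Proposition B** (Spanning Lemma [6]). *Let $G$ and $H$ be undirected graphs such that $V(H)\subseteq V(G)$ and $H$ has an edge. Let $h=|V(H)|+|E(H)|$, let $a\ge8$, and suppose that $G$ is $(a+2)h$-connected. In time $2^{(h+a)^{O(a)}}+|G|^{O(1)}$ one can find either an independent set of size $a$ in $G$, or a spanning subgraph of $G$ that is a subdivision of $H$ in which each vertex of $H$ represents itself.*

**Proposition C** (Alon, Yuster and Zwick [2]). *Let $F$ be an $h$-vertex digraph whose underlying graph has treewidth at most two. Suppose each vertex of $F$ has a list of allowed images in an $n$-vertex digraph $D$. In time $2^{O(h)}n^{O(1)}$ one can find an injective, arc-preserving map from $F$ to $D$ that respects the lists, or decide that none exists.*

Lists are not part of the original statement of Proposition C. They only restrict the images tried by its dynamic program.

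## 3 Proof of Theorem 1: Hardness below the independence number

Membership in NP is clear, since the input certifies $\alpha(D)$. We reduce from 3-SAT. Let $\Phi$ have $\nu$ variables, each of which occurs, and $m\ge1$ clauses of three literals. Put $w=\nu+3$ and $T=4m+1$.

### 3.1 The construction

The digraph $D$ is made of disjoint *cells*, each a single vertex or a directed triangle. A triangle $X$ has three spanning paths, which we call its *states* $0,1,2$. Let $\operatorname{in}(X,j)$ and $\operatorname{out}(X,j)$ be the first and last vertices of state $j$. Either of these vertices determines $j$.

Each cell $X$ has a start time $b(X)$ and an end time $e(X)>b(X)$. At time $0$ we start one triangle for each variable, its *variable cell*, and three single-vertex cells. At each time $t=1,\dots,4m$, one *gate* ends some cells, its inputs, and starts equally many new cells, its outputs. The cells left over end at time $T$.

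We process the clauses in order. For each clause we use one reading gate per literal, followed by a clause gate.

**Reading gate.** Suppose the literal is true exactly when the variable $x$ has value $\sigma\in\{0,1\}$. The inputs are the current variable cell $X$ of $x$ and a current single-vertex cell $\{s\}$. The outputs are two triangles: the new variable cell $X'$ of $x$ and a *literal cell* $Y$. We add the arcs

$$\operatorname{out}(X,\sigma)\to\operatorname{in}(X',\sigma),\qquad s\to y\quad\text{for all }y\in Y,\tag{1}$$

$$\operatorname{out}(X,1-\sigma)\to\operatorname{in}(Y,0),\qquad s\to\operatorname{in}(X',1-\sigma).\tag{2}$$

**Clause gate.** The inputs are the three literal cells $Y_1,Y_2,Y_3$. The outputs are single-vertex cells $\{c\},\{s_2\},\{s_3\}$. We add the arcs $\operatorname{out}(Y_i,1)\to c$ for $i=1,2,3$, and all arcs from $Y_1\cup Y_2\cup Y_3$ to $\{s_2,s_3\}$.

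**Padding.** Whenever two cells satisfy $e(X)<b(X')$, we add all arcs from $X$ to $X'$.

An arc from a cell $X$ to another cell $X'$ exists only if $e(X)\le b(X')$. Hence the cells are the strong components of $D$.

### 3.2 Correctness

**Claim 1.** *One can construct a partition of $V(D)$ into $w+1$ tournaments and an independent set of size $w+1$. In particular, $\alpha(D)=w+1$.*

*Proof.* We arrange the cells in $w+1$ rows. Initially the $w$ cells started at time $0$ lie in distinct rows, and the remaining *spare* row is empty.

At a reading gate, append $Y$ to the row of $\{s\}$ and $X'$ to the spare row. The row of $X$ becomes spare. At a clause gate, append $\{s_2\}$ and $\{s_3\}$ to the rows of $Y_2$ and $Y_3$, and $\{c\}$ to the spare row. The row of $Y_1$ becomes spare.

Two cells of one row either form one of the pairs $(\{s\},Y)$, $(Y_2,\{s_2\})$, $(Y_3,\{s_3\})$, or the first ends strictly before the second starts. In both cases all arcs from the first to the second are present. So every row induces a tournament.

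For the independent set, consider the first clause gate. Take $c$, the three vertices $\operatorname{out}(Y_i,0)$, and one vertex of each current variable cell. These $\nu+4=w+1$ vertices are pairwise non-adjacent. ∎

**Claim 2.** *$\operatorname{pc}(D)\le w$ if and only if $\Phi$ is satisfiable.*

*Proof.* Suppose we have a satisfying assignment. Traverse each variable cell in the state equal to the value of its variable. Traverse each literal cell in state $1$ if the literal is true, and in state $0$ otherwise. At a reading gate, connect the inputs to the outputs by arcs from (1) if the literal is true, and from (2) otherwise. At a clause gate, connect a true literal cell to $c$ and the other two to $s_2$ and $s_3$. This gives a cover by $w$ paths.

Conversely, take a cover by at most $w$ paths. For each $t\in\{0,\dots,T-1\}$, exactly $w$ cells satisfy $b(X)\le t<e(X)$, and no path of $D$ meets two of them. So every path of the cover meets exactly one of these cells, and each of these cells is met by exactly one path.

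Since cells are strong components, every cell is traversed consecutively, and so each triangle has a state. Moreover, a path leaving a cell that ends at time $t<T$ must next enter a cell that starts at time $t$. Thus the cover matches the inputs of each gate to its outputs by arcs of that gate.

A reading gate allows two matchings. If $X$ is matched to $X'$, both have state $\sigma$. Otherwise $X$ is matched to $Y$ and $\{s\}$ to $X'$. Then $X$ and $X'$ have state $1-\sigma$, and $Y$ has state $0$.

Hence all cells of a variable have the same state in $\{0,1\}$, which we take as its value. A literal cell has state $1$ only if its literal is true. Finally, the vertex $c$ of each clause gate is matched to a literal cell in state $1$. So $\Phi$ is satisfied. ∎

Claims 1 and 2 prove Theorem 1. An algorithm as in [6] with $k=1$ would return a minimum cover of $D$ in either outcome. So no such polynomial-time algorithm exists for digraphs unless P = NP.

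**Corollary 4.** *The following problems are NP-hard, even if $\alpha=\alpha(D)$ is given.*

1. *For any fixed $\varepsilon>0$, distinguishing $\operatorname{pc}(D)=\alpha$ from $\operatorname{pc}(D)\le\alpha-\alpha^{1-\varepsilon}$.*
2. *Deciding whether a strong digraph satisfies $\operatorname{pc}(D)\le\alpha-2$.*

*Proof.* The digraph above has path cover number $w$ if $\Phi$ is satisfiable, and $w+1$ otherwise.

For the first statement, take $N=\lceil(w+1)^{1/\varepsilon}\rceil$ disjoint copies. Then $\alpha=N(w+1)$, the path cover number is $\alpha-N$ or $\alpha$, and $N\ge\alpha^{1-\varepsilon}$.

For the second, add to one copy a vertex joined to all others by 2-cycles. This preserves $\alpha$ and lowers the path cover number by exactly one. ∎

By Thomassé's theorem [12], the constant $2$ in the second statement is best possible.

## 4 Proof of Theorem 2: Path cover below the acyclic number

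A *certificate* is a path cover $\mathcal P$ together with an acyclic set of size at least $|\mathcal P|+k$. The algorithm stops as soon as it finds one.

By Proposition A, we start with a path cover and an independent set $I$, both of size $p$. From now on, **an acyclic set of size at least $p+k$, or a path cover of size at most $p-k$, gives a certificate.**

For $i\in I$, put $C_i=\{i\}$. As long as a vertex outside all these sets can be added to some $C_i$ so that $C_i$ remains a clique, add it. We call the resulting disjoint cliques *bags*. Let $R$ be the set of remaining vertices. Then

$$C_i\cup\{v\}\text{ is not a clique for any }i\in I\text{ and }v\in R.\tag{3}$$

In each bag choose an *exit* $i'\in C_i$, with $i'\ne i$ unless $|C_i|=1$.

### 4.1 Rotations and matchings

**Lemma 1.** *The following can be done in polynomial time.*

(a) *Find a path cover of $D[R]$ whose first vertices form an acyclic set and whose last vertices form an acyclic set.*

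(b) *Given disjoint paths, find disjoint paths with the same union and the same last vertices, such that the first vertices of the paths with at least two vertices form an acyclic set.*

*Proof.* Suppose the first vertices $u_1,\dots,u_m$ of some paths form a cycle $u_1u_2\dots u_mu_1$. Choose the numbering so that $u_1$ lies on a longest of these paths. Remove $u_2,\dots,u_m$ from their paths and put the path $u_2\dots u_m$ in front of $u_1$.

This *rotation* strictly increases the sum of the squares of the path orders, which is at most $n^2$. There is a symmetric rotation for last vertices.

For (a), start from any cover and apply both rotations exhaustively, discarding paths that become empty. For (b), rotate only first vertices of paths with at least two vertices. Then no last vertex changes. ∎

The next lemma is where acyclic sets differ from independent sets.

**Lemma 2.** *Let $X$ and $J$ be disjoint acyclic sets with $|J|\ge p-d$. In polynomial time one can find either a certificate, or a matching of arcs from $X$ to $J$ that misses fewer than $k+d$ vertices of $X$. The same holds for arcs from $J$ to $X$.*

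*Proof.* Suppose a maximum matching has size at most $|X|-k-d$. By Kőnig's theorem, we can delete at most that many vertices from $X\cup J$ so that no arc from $X$ to $J$ remains. The remaining set is acyclic and has at least $|J|+k+d\ge p+k$ vertices. The other direction is symmetric. ∎

### 4.2 Large acyclic sets outside the bags

A path that runs through a whole bag can enter it at $i$ and leave it at $i'$. To apply Lemma 2 at both ends, we need most exits to be independent.

**Lemma 3.** *In polynomial time one can find either a certificate, or an independent set $J$ of exits with $|J|\ge p-30k$.*

*Proof.* Take the cover of $D[R]$ from Lemma 1(a). By Lemma 2 with $d=0$, match its last vertices to $I$, and match $I$ to its first vertices. Call a path *attached* if both its ends are matched. Fewer than $2k$ paths are unattached.

For an attached path $Q$, let $\psi(Q)\in I$ and $\varphi(Q)\in I$ be the vertices matched to its first and last vertex. Let $\Gamma$ be the digraph on $I$, with loops allowed, that has an arc from $\psi(Q)$ to $\varphi(Q)$ for every attached $Q$.

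All in- and out-degrees in $\Gamma$ are at most one. Replacing each arc by its path turns each component of $\Gamma$ into a path or a cycle of $D$, which we call its *expansion*. Call an arc $ij$ of $\Gamma$ *useful* if $i\ne j$, and either $|C_i|=1$ or $i$ has in-degree zero in $\Gamma$.

*Case 1: there are at least $6k$ useful arcs.* For $j\in I$, define a path $W_j$. If $j=\varphi(Q)$ for an attached $Q$, then $W_j$ is $Q$ followed by a spanning path of $C_j$ starting at $j$. Otherwise $W_j$ is a spanning path of $C_j$ ending at $j$. These $p$ paths and the unattached paths cover $D$.

If $ij$ is useful, then $W_i$ ends at $i$ and can be followed by $W_j$. Discard one arc from each cycle consisting of useful arcs. These cycles have length at least two, so at least $3k$ useful arcs remain. Joining along them gives a cover with at most $p+2k-3k$ paths, and hence a certificate.

*Case 2: there are fewer than $6k$ useful arcs.* Call a component of $\Gamma$ *bad* if it contains a useful arc, and *good* otherwise. There are fewer than $6k$ bad components. A good component is an isolated vertex, a loop, or a cycle whose bags all have at least two vertices.

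Let $I_0$ consist of the vertices $i$ in bad components with $|C_i|=1$. Each of them is the tail of a useful arc or the last vertex of a bad component. So $|I_0|<12k$.

We define a set $Z_i$ for each $i\in I\setminus I_0$. In every good component choose one vertex $i$, and let $Z_i$ be the union of $C_i$ and the expansion of that component. Every other $i\in I\setminus I_0$ has $|C_i|\ge2$, and we put $Z_i=C_i\setminus\{i\}$.

Each $Z_i$ has a spanning path ending at $i'$ and a spanning path starting at $i'$. This is clear if $Z_i$ is a clique. Otherwise $Z_i$ consists of $C_i$ and a cycle meeting $C_i$ only in $i$. Traverse the cycle so as to end at $i$, and then the bag from $i$ to $i'$. The other direction is symmetric.

The sets $Z_i$, the expansions of the bad components and the unattached paths partition $V(D)$ into at most $p+8k$ sets, each with a spanning path.

Take a maximal matching of arcs of $D$ among the exits $i'$ with $i\notin I_0$. Each of its arcs lets us cover two sets $Z_i$ by one path. If it has at least $9k$ arcs, we obtain a certificate. Otherwise the unmatched exits form an independent set of size at least $p-12k-18k$. ∎

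Fix $J$ as in Lemma 3.

**Lemma 4.** *Suppose $D[R]$ has a given path cover consisting of a family $\mathcal Q$ and at most $r$ further paths. Suppose the last vertices of $\mathcal Q$ form an acyclic set, and $\mathcal Q$ is split into two classes, each with an acyclic set of first vertices. If $|\mathcal Q|\ge360k+24r$, then a certificate can be found in polynomial time.*

*Proof.* By Lemma 2, match the last vertices of $\mathcal Q$ to $I$, missing fewer than $k$. Write $\varphi(Q)=j$ if the last vertex of $Q$ is matched to $j$.

For each class separately, match $J$ to its first vertices, missing fewer than $31k$. Write $\psi(Q)=i$ if $i'$ is matched to the first vertex of $Q$. Thus $\varphi$ is injective, and $\psi$ is injective on each class.

If both values are defined, call $Q$ *crossing* when $\psi(Q)\ne\varphi(Q)$, and *returning* otherwise.

Suppose one class has at least $4k+2r$ crossing paths. For $j\in I$, let $W_j$ be the path $Q$ with $\varphi(Q)=j$, if there is one, followed by a spanning path of $C_j$ from $j$ to $j'$. These $p$ paths and at most $k+r$ others cover $D$.

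A crossing path $Q$ allows $W_{\psi(Q)}$ to be followed by $W_{\varphi(Q)}$. Within one class, these possible joins form disjoint paths and cycles of length at least two on $I$. So we can perform at least half of them. This leaves at most $p+k+r-(2k+r)=p-k$ paths.

We may therefore assume that at most
$$k+2\cdot31k+2(4k+2r)=71k+4r$$
paths of $\mathcal Q$ are not returning. Hence at least $289k+20r$ are returning.

Put $Z_i=C_i\cup V(Q)$ if a returning path $Q$ has $\varphi(Q)=i$, and call such a set *enlarged*. For all other $i\in I$, put $Z_i=C_i$. Each $Z_i$ is a single vertex or has a spanning cycle. Consequently, any two of these sets that are joined by an arc can be covered by one path. The rest of $D$ is covered by at most $71k+5r$ paths.

Take a maximal family of disjoint pairs of sets $Z_i$ joined by an arc. If it has at least $72k+5r$ pairs, we get a cover of size at most $p-k$.

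Otherwise at most $144k+10r$ sets are paired, and there are no arcs between distinct unpaired sets. By (3), every enlarged set contains two vertices that do not form a 2-cycle. Take two such vertices from each unpaired enlarged set, and one vertex from every other unpaired set. The result is an acyclic set of size at least
$$p+(289k+20r)-2(144k+10r)=p+k.\qquad∎$$

Put $K=9000k$.

**Lemma 5.** *Given an acyclic set $A\subseteq R$ of size $K$, one can find a certificate in polynomial time.*

*Proof.* Take the cover of $D[R]$ from Lemma 1(a). By Lemma 4 with $r=0$, we may assume that it has fewer than $360k$ paths.

Cut these paths after every vertex of $A$. This gives $K$ paths ending in $A$ and at most $360k$ others. Apply Lemma 1(b) to the former, and call the result $\mathcal Q$.

The last vertices of $\mathcal Q$ form $A$. The first vertices of its one-vertex paths lie in $A$, and the first vertices of its other paths form an acyclic set. Since $K=360k+24\cdot360k$, Lemma 4 applies with $r=360k$. ∎

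### 4.3 Separating the bags

Let $G$ be the undirected graph on $V(D)$ whose edges are the 2-cycles of $D$. Put
$$g=K+k,\qquad a=2^K+2g.$$

We greedily choose disjoint paths, called *links*. Initially all bags are *free* and $S_0=\emptyset$. We repeat the following step while fewer than $g$ links have been chosen and $D-S_0$ has a path between two distinct free bags. Choose a shortest such path as a link, add its vertices to $S_0$, and declare its two end bags *used*.

At every stage, let $W$ be the union of $R$ and the used bags. By minimality, the interior of a new link lies in $W$. In particular, free bags stay disjoint from $S_0$.

**Claim 3.** *At any stage, an independent set of size $a$ in $G[W]$ yields a certificate in polynomial time.*

*Proof.* Such a set has at most one vertex in each used bag, so it has at least $2^K$ vertices in $R$. These span no 2-cycle.

Pick one of them, $v$. At least half of the others send no arc to $v$, or at least half receive no arc from $v$. Keep that half and repeat. We can pick $K$ vertices in this way, and each is a source or a sink among those picked after it. They form an acyclic set, so Lemma 5 applies. ∎

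A shortest path has no forward chord, so alternate interior vertices of a link are independent in $G[W]$. By Claim 3, we may assume that each link has at most $2a$ vertices. Thus $|S_0|\le2ag\le a^2$.

Suppose $g$ links are chosen. Extend each link at both ends by the vertices of its end bags outside $S_0$, and cover each free bag by one path. This uses $g+(p-2g)=p-g$ paths and leaves only $R\setminus S_0$ uncovered.

Apply Proposition A to $D[R\setminus S_0]$. If it returns at least $K$ paths, it also returns an independent set to which Lemma 5 applies. Otherwise we have a cover of $D$ of size at most $p-g+K=p-k$.

So we may assume that the process stops with fewer than $g$ links. Then

$$\text{every path in }D-S_0\text{ meets at most one free bag.}\tag{4}$$

Next we remove small separators, as in [6]. Define
$$L(s)=16(s+a^2)(2a)^a.$$
Start with $S=S_0$, and call the components of $G[W\setminus S]$ *parts*. While some part is neither complete nor $2(a+2)L(|S|)$-connected, add a minimum vertex cut of that part to $S$.

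Each round increases the number of parts. By Claim 3, we may assume that there are always fewer than $a$ parts, so there are fewer than $a$ rounds. Each round multiplies $|S|+a^2$ by at most $2^{O(a\log a)}$. For the final set $S$, write $s=|S|$ and $L=L(s)$. Then
$$L=2^{O(a^2\log a)}.\tag{5}$$

Let $D^*$ be obtained from $D$ by making every part a clique. Call the parts and the free bags *blocks*. They are cliques of $D^*$ and partition $V(D)\setminus S$.

Clearly $\operatorname{pc}(D^*)\le\operatorname{pc}(D)$. Each part is strongly connected in $D-S$, so (4) also holds for paths in $D^*-S$.

### 4.4 Small skeletons

A *visit* of a path is a maximal subpath inside one block.

**Lemma 6.** *For every path in $D^*-S$, there is a path in $D^*-S$ with the same vertex set, the same first and last vertices, and fewer than $(2a)^a$ visits.*

*Proof.* Among the paths with the given vertex set and ends, take one with the fewest visits. Write down the word of blocks it visits. By (4), this word has at most $a$ distinct letters.

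Call a factor with letter set $U$ *balanced* if it can be cut into $2|U|$ consecutive pieces, each containing every letter of $U$.

Every word with $j\le a$ distinct letters and length at least $(2a)^j$ has a nonempty balanced factor. To see this, cut it into $2j$ pieces of length at least $(2a)^{j-1}$. Either every piece contains all $j$ letters, or we apply induction to a piece that does not.

Suppose our path has at least $(2a)^a$ visits, and take a balanced factor with letters $B_1,\dots,B_j$. For each $\ell$, choose vertices $x_\ell,y_\ell\in B_\ell$ from visits in pieces $2\ell-1$ and $2\ell$. The subpaths from $x_\ell$ to $y_\ell$ are disjoint, and each contains an arc between different blocks.

Let $M$ be the set of all their interior vertices. Then $M\subseteq B_1\cup\dots\cup B_j$. Replace the $\ell$-th subpath by a path from $x_\ell$ through all of $M\cap B_\ell$ to $y_\ell$. This preserves the vertex set and the ends, and reduces the number of visits, a contradiction. ∎

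A *skeleton* is a family $\mathcal K$ of disjoint paths in $D^*$ such that

- $\mathcal K$ covers $S$, and
- every block met by $\mathcal K$ is either covered by $\mathcal K$ or contains both ends of an arc of $\mathcal K$.

Its *cost* is $|\mathcal K|$ plus the number of blocks it misses.

Every skeleton has cost at least $\operatorname{pc}(D^*)$. Indeed, the uncovered vertices of a block that it meets can be inserted into an arc inside that block, and each missed block can be covered by one new path.

**Lemma 7.** *There is a skeleton of cost $\operatorname{pc}(D^*)$ with at most $L$ vertices.*

*Proof.* Let $q$ be the number of free bags. Take a minimum path cover of $D^*$. It has at most $q+a+s$ paths. Call a path *plain* if it avoids $S$ and contains a whole free bag, and *idle* if its vertex set is a free bag.

*Few paths are not plain.* Deleting $S$ splits the paths that meet $S$ into at most $2s$ pieces. By (4), these paths meet at most $2s$ free bags.

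Let $q'\ge q-2s$ be the number of the other free bags, and suppose $z$ of them meet at least two paths. A path avoiding $S$ meets at most one free bag, so $q'+z\le q+a+s$. Hence $z\le a+3s$. There are thus at least $q'-z\ge q-a-5s$ plain paths, and at most $2a+6s$ paths are not plain.

*Almost all plain paths can be made idle.* While some part is met by at least one but fewer than $a$ unmarked plain paths, mark those paths. This happens at most once per part, so at most $a^2$ paths are marked.

Every part $B$ that is still met by an unmarked plain path is met by at least $a$ of them. We can therefore assign distinct unmarked plain paths $P_B$ to these parts, with $P_B$ meeting $B$. Let $P'_B$ be a subpath of $P_B$ with one end in the free bag of $P_B$ and the other end in $B$.

Extend $P'_B$ at the former end by the rest of that bag. Extend it at the latter end by all vertices of $B$ that lie on unmarked plain paths but on none of the chosen subpaths. Replace $P_B$ by this extension, and replace every other unmarked plain path by a spanning path of its bag.

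The result is a path cover of the same size. The number of its non-idle paths is at most
$$2a+6s+a^2+a\le6s+2a^2.$$

*Shrinking the remaining paths.* Deleting $S$ splits the non-idle paths into at most $7s+2a^2$ pieces. Apply Lemma 6 to each piece. Then shorten each visit to its first and last vertex, and delete the idle paths.

What remains, together with $S$, is a skeleton. It misses exactly the bags of the idle paths, so its cost is $\operatorname{pc}(D^*)$. It has at most $s+2(7s+2a^2)(2a)^a\le L$ vertices. ∎

**Lemma 8.** *A skeleton as in Lemma 7 can be found in time $2^{O(L\log L)}n^{O(1)}$.*

*Proof.* A *pattern* is a disjoint union of directed paths on at most $L$ vertices. Each vertex is labelled by a vertex of $S$, by a part, or by a *symbol* from $\{1,\dots,L\}$ that stands for a free bag. We require that

- each vertex of $S$ occurs as a label exactly once;
- each part $B$ that occurs labels either both ends of some arc or exactly $|B|$ vertices;
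- each subpath with no label from $S$ carries at most one distinct symbol.

There are $2^{O(L\log L)}$ patterns.

A *realization* assigns distinct free bags to the symbols that occur, and embeds the pattern in $D^*$ in accordance with the labels. If a symbol does not label both ends of any arc, its bag must have exactly as many vertices as carry that symbol.

Every realization is a skeleton whose cost is determined by the pattern. By (4), every skeleton with at most $L$ vertices is a realization of some pattern. It remains to test whether a given pattern has a realization.

Add to the pattern one vertex for each symbol, with arcs to the vertices carrying it. Add to $D^*$ one vertex for each free bag, with arcs to its members. Express the labels and the size conditions by lists.

The images of the vertices labelled from $S$ are known. Check the arcs between them directly, express their other arcs in the lists of their neighbours, and delete them.

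Each remaining component of the pattern contains at most one symbol vertex, and deleting that vertex leaves disjoint paths. So the treewidth is at most two, and Proposition C applies. We return a realization of minimum cost. ∎

### 4.5 Proof of Theorem 2

The steps in Sections 4.1–4.3 take polynomial time. If they produce no certificate, use Lemma 8 to find a skeleton $\mathcal K$ of cost $\operatorname{pc}(D^*)$ with at most $L$ vertices. We turn it into a path cover of $D$, one block at a time. Every arc of $\mathcal K$ that is not inside a part is already an arc of $D$.

If a block is a clique of $D$, insert its uncovered vertices into an arc of $\mathcal K$ inside it. If $\mathcal K$ misses the block, cover it by one new path.

Every other block is a part $B$ for which $G[B]$ is $2(a+2)L$-connected. In particular $|B|>L$. So if $\mathcal K$ meets $B$, it has an arc inside $B$. If it misses $B$, add a two-vertex path of $D^*$ inside $B$, which leaves the cost unchanged.

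Let $H$ be the undirected graph formed by the vertices and arcs of $\mathcal K$ inside $B$. It has an edge, and $|V(H)|+|E(H)|\le2L$. Apply Proposition B to $G[B]$ and $H$.

If it returns an independent set of size $a$, Claim 3 gives a certificate. Otherwise it returns a subdivision of $H$ spanning $B$. Edges of $G$ can be traversed in both directions in $D$, so we replace each arc of $\mathcal K$ inside $B$ by the corresponding path of the subdivision.

If no certificate arises, we obtain a path cover of $D$ with $\operatorname{pc}(D^*)\le\operatorname{pc}(D)$ paths. This cover is minimum.

By (5), Lemma 8 and Proposition B, the running time is $2^{2^{O(a^3\log a)}}n^{O(1)}$. Since $a=2^{O(k)}$, this proves Theorem 2. ∎

If $D$ is symmetric, independent sets of $G$ are already acyclic. Claim 3 then holds with $a=K+2g=O(k)$, which gives the running time stated in Section 1.1.

## 5 Open questions

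The digraphs in Theorem 1 have unbounded independence number. This paper therefore does not decide the other question of [6], on the complexity of Hamiltonicity in digraphs with $\alpha(D)$ fixed. Corollary 3 answers it only for $\vec\alpha$ and $\alpha_2$.

We have not optimized the running time in Theorem 2. One of its three exponentials comes solely from the Ramsey argument in Claim 3. Can the running time be reduced to $2^{k^{O(1)}}n^{O(1)}$?

Finally, Corollary 4 gives hardness for a gap of $\alpha^{1-\varepsilon}$. Is there a constant $\delta>0$ for which it is NP-hard to distinguish $\operatorname{pc}(D)=\alpha(D)$ from $\operatorname{pc}(D)\le(1-\delta)\alpha(D)$, when a maximum independent set is given?

## References

1. J. Ai and Y. Shi. A quadratic refinement of Jackson's Chvátal–Erdős condition for Hamilton cycles in digraphs. arXiv:2606.08401, 2026.
2. N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42 (1995), 844–856.
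3. J. Bang-Jensen and G. Gutin. *Digraphs: Theory, Algorithms and Applications*, 2nd edition. Springer, 2009.
4. L. Cioni, S. Kanellopoulos, E. Nemery, A. Pagourtzis, C. Pergaminelis and M. Vasilakis. Temporal path covers: Dilworth properties and parameterized complexity. arXiv:2607.00118, 2026.
5. C. A. de Paula Silva, C. Nunes da Silva and O. Lee. Orthogonality between acyclic subdigraphs and paths in digraphs. arXiv:2603.17115, 2026.
6. F. V. Fomin, P. A. Golovach, N. Jedličková, J. Kratochvíl, D. Sagunov and K. Simonov. Path cover, Hamiltonicity, and independence number: an FPT perspective. STOC 2026; arXiv:2403.05943.
7. T. Gallai and A. N. Milgram. Verallgemeinerung eines graphentheoretischen Satzes von Rédei. *Acta Sci. Math. (Szeged)* 21 (1960), 181–186.
8. B. Jackson. A Chvátal–Erdős condition for Hamilton cycles in digraphs. *J. Combin. Theory Ser. B* 43 (1987), 245–252.
9. B. Jackson and O. Ordaz. Chvátal–Erdős conditions for paths and cycles in graphs and digraphs. A survey. *Discrete Math.* 84 (1990), 241–254.
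10. C. Li and B. Ning. A near-linear Chvátal–Erdős condition for Hamilton cycles in digraphs. arXiv:2610.10292, 2026.
11. A linear refinement of Jackson's Chvátal–Erdős condition for Hamilton cycles in digraphs. arXiv:2612.24900, 2026.
12. S. Thomassé. Covering a strong digraph by $\alpha-1$ disjoint paths: a proof of Las Vergnas' conjecture. *J. Combin. Theory Ser. B* 83 (2001), 331–333.
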